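\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\ot}{\otimes}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf An Elementary Proof of the Equivalence of\\ Two Massless Deformation Schemes}
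\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Lechner, Schlemmer and Tanimoto, which identifies deformed massless fields in two dimensions with chiral algebras twisted by Longo-Witten endomorphisms, is given a short proof that uses no modular theory.
\end{abstract}

\noindent{\small {\bf Keywords:} deformations of quantum field theories, Borchers triples, chiral algebras}

\section{Deformed fields and twisted chiral algebras}

Wedge-local quantum field theories with non-trivial scattering can be obtained from free ones by several deformation procedures \cite{GL07,BLS11,Lec12,Tan12,BT15}, see \cite{Lec15} for a review. For the massless field on two-dimensional Minkowski space, two of them are governed by a symmetric inner function. Lechner's procedure \cite{Lec12} inserts momentum-dependent phases into the creation and annihilation operators. Tanimoto's procedure \cite{Tan12} keeps the two chiral algebras and changes their relative position by means of Longo-Witten endomorphisms \cite{LW11}. The two outcomes are unitarily equivalent. This was found for warped convolutions in \cite{Tan12}, and in general by Lechner, Schlemmer and Tanimoto \cite[Thm.~2.4]{LST13}.

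Their proof, the only one known to us, passes to an auxiliary third algebra, determines its modular data, and embeds it into the algebra of the deformed fields by a Fock space calculation. Takesaki's theorem then shows that the embedding is onto. For this step one must already know that the vacuum is cyclic and separating for both deformed algebras, and that their modular groups are the Lorentz boosts. These facts are imported from \cite{Tan12} and from an adaptation of \cite{Lec12} to mass zero.

In this letter we show that none of this input is needed. Every directional derivative is a sum of two lightlike ones, and commuting with a field operator is a linear condition on its test function. Hence the algebra of the deformed fields is generated by its two chiral parts, and it only remains to recognize each of them. The unitary that does this, and its action on annihilation operators (Proposition~\ref{prop:fields}), are due to \cite[Lemma~2.2, Prop.~2.3]{LST13}. We shorten that calculation by restricting wave functions instead of symmetrizing them, after which the phases cancel as in \cite[Lemma~3.1]{LST13}. The linearity statement (Lemma~\ref{lem:span}) rests on the familiar description of commutants by weak commutation relations, cf.\ \cite{Pow71}; for free fields it goes back to Araki \cite{Ara63}. Our contribution is to let it take the place of the whole modular argument.

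We first recall the objects involved, with the conventions of \cite{LST13}. Let $W:=\{x\in\Rl^2:x_1>|x_0|\}$ be the right wedge.

\begin{definition}\label{def:basic}
\begin{enumerate}
\item[i)] $\R$ is the set of roots of symmetric inner functions. Its elements are the measurable functions $R$ on $\Rl$ with
\begin{align}\label{eq:R}
	|R(t)|=1\,,\qquad R(-t)=R(t)^{-1}\qquad\text{almost everywhere,}
\end{align}
such that $R^2$ is the boundary value of a bounded analytic function on the upper half plane.
\item[ii)] Consider triples $(\M,U,\Om)$ of a von Neumann algebra, a strongly continuous unitary positive energy representation of $\Rl^2$, and an invariant unit vector. We write $(\M,U,\Om)\cong(\tilde\M,\tilde U,\tilde\Om)$ if some unitary $Z$ satisfies $Z\M Z^*=\tilde\M$, $ZU(\cdot)Z^*=\tilde U(\cdot)$ and $Z\Om=\tilde\Om$. A triple is called a Borchers triple \cite{Bor92,BLS11} if $\Om$ is cyclic and separating for $\M$ and $U(x)\M U(x)^*\subset\M$ for $x\in\overline W$.
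\end{enumerate}
\end{definition}

Let $\Hil$ be the Bose Fock space over $\Hil_1:=L^2(\Rl,dp/|p|)$, with vacuum $\Om$ and subspace $\DD$ of finite particle number. The translation $U(x)$ is the second quantization of multiplication by $e^{i(x_0|p|-x_1p)}$. For $R\in\R$, put
\begin{align}\label{eq:R0}
	R_0(k,p):=
	\begin{cases}
		R(-kp) & k>0>p\,,\\
		R(kp) & k<0<p\,,\\
		1 & kp>0\,.
	\end{cases}
\end{align}
With $\bp=(p_1,\ldots,p_n)$, the deformed annihilation and field operators are defined on $\DD$ by\footnote{The creation operator is printed as $a_R(\overline\xi)^*$ in \cite{LST13}. We read it as $a_R(\xi)^*$, which is what gives back the free field for $R=1$.}
\begin{align}
	[a_R(\xi)\Psi]_n(\bp)
	&:=\sqrt{n+1}\int\frac{dk}{|k|}\,\overline{\xi(k)}\,\prod_{j=1}^nR_0(k,p_j)\,\Psi_{n+1}(k,\bp)\,,\label{eq:aR}\\
	\phi_R(\xi)&:=a_R(\xi)+a_R(\xi)^*\,,\qquad\xi\in\Hil_1\,.\nonumber
\end{align}
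For $R=1$ these are the free operators $a(\xi)$, $\phi(\xi)$. By the Cauchy-Schwarz inequality, $a_R(\xi)$ has norm at most $\sqrt n\,\|\xi\|$ on the $n$-particle space. So $\DD$ consists of analytic vectors for $\phi_R(\xi)$, which is therefore essentially self-adjoint by Nelson's theorem \cite[Thm.~X.39]{RS75}. Exponentials always refer to the closure. To a subset $L\subset\Hil_1$ we assign the von Neumann algebra
\begin{align*}
	\A_R(L):=\{e^{it\phi_R(\xi)}:\xi\in L,\ t\in\Rl\}''\,.
\end{align*}
A real test function $f$ enters the field through $\xi=f^+$, where $f^+(p):=\frac1{2\pi}\int d^2x\,f(x)\,e^{i(x_0|p|-x_1p)}$. To avoid the infrared divergence, $f$ is taken to be a directional derivative. Denoting by $\Ss_\Rl(O)$ the real Schwartz functions which vanish outside $O$, the first wedge algebra is thus
\begin{align}\label{eq:M}
	\M_{R,0}:=\A_R(K)\,,\qquad
	K:=\{(\partial_vh)^+:v\in\Rl^2,\ h\in\Ss_\Rl(W)\}\,.
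\end{align}

The second one is built from the splitting $\xi=\xi_++\xi_-$ of $\xi\in\Hil_1$ into its components in $\Hil_1^\pm:=L^2(\Rl_\pm,dp/|p|)$. The Fock spaces $\Hil^\pm$ over $\Hil_1^\pm$ carry vacua $\Om_\pm$, translations $U_\pm$, free fields $\phi_\pm$, and the chiral algebras
\begin{align*}
	\M_{0,\pm}:=\{e^{i\phi_\pm(\xi)}:\xi\in K_\pm\}''\,,\qquad K_\pm:=\{\xi_\pm:\xi\in K\}\,.
\end{align*}
In terms of the total set of vectors $e^\xi:=\sum_n\xi^{\ot n}/\sqrt{n!}$, the canonical unitary $V:\Hil^+\ot\Hil^-\to\Hil$ is given by $V(e^{\xi_+}\ot e^{\xi_-})=e^\xi$ \cite{Gui72}. It maps $\Om_+\ot\Om_-$ to $\Om$, intertwines $U_+\ot U_-$ with $U$, and factorizes the free Weyl operators, so that
\begin{align}\label{eq:free}
	V^*\A_1(K_+)V=\M_{0,+}\ot1\,,\qquad V^*\A_1(K_-)V=1\ot\M_{0,-}\,.
\end{align}
Let $S_R$ be the unitary on $\Hil^+\ot\Hil^-$ which multiplies the wave function $\Xi_{n,n'}(\bp,\bq)$, $\bp\in\Rl_+^n$, $\bq\in\Rl_-^{n'}$, by $\prod_{i,j}R(-p_iq_j)$. Then $S_{R^2}=S_R^2$, and Tanimoto's wedge algebra is
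\begin{align}\label{eq:N}
	\NN_R:=(\M_{0,+}\ot1)\vee S_R^2\,(1\ot\M_{0,-})\,S_R^{-2}\,.
\end{align}

We will prove the following for every $R\in\R$.
\begin{itemize}
\item The unitary $S_RV^*$ implements $(\M_{R,0},U,\Om)\cong(\NN_R,U_+\ot U_-,\Om_+\ot\Om_-)$ (Theorem~\ref{thm:main}). Of the properties of $R$, only \eqref{eq:R} is used.
\item The Borchers property and the modular data of $\M_{R,0}$ follow from those of $\NN_R$ (Corollary~\ref{cor:modular}), and the proof extends to deformations which also act within each light ray (Proposition~\ref{prop:general}).
\end{itemize}
The proof of the theorem is complete in Section~\ref{sec:proof} and does not depend on Section~\ref{sec:structure}.

\section{Equivalence of the two wedge algebras}\label{sec:proof}

Since the deformed fields do not obey Weyl relations, we study their algebras through the commutant.

\begin{lemma}\label{lem:span}
$\A_R(L)$ depends only on the closed real linear span of $L$.
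\end{lemma}
\begin{proof}
Let $A$ be the closure of $\phi_R(\xi)$. An operator $X\in\B(\Hil)$ commutes with all $e^{itA}$ if and only if $XA\subset AX$. As $\DD$ is a core, it suffices to test this inclusion on $\DD$, and as $A=\phi_R(\xi)^*$, it then reads
\begin{align*}
	\langle\phi_R(\xi)\Phi,X\Psi\rangle=\langle\Phi,X\phi_R(\xi)\Psi\rangle\,,\qquad\Phi,\Psi\in\DD\,.
\end{align*}
Both sides are real linear and continuous in $\xi$. So $\A_R(L)'$ is unchanged when $L$ is replaced by its closed real span.
\end{proof}

On each light ray separately, the deformation is a unitary conjugation.

\begin{proposition}\label{prop:fields}
Let $S:=VS_RV^*$. For $\xi\in\Hil_1^\pm$, one has $\phi_R(\xi)=S^{\mp1}\phi(\xi)S^{\pm1}$ on $\DD$.
\end{proposition}
\begin{proof}
Up to constants, $V^*$ just restricts wave functions:
\begin{align}\label{eq:V}
	[V^*\Psi]_{n,n'}(\bp,\bq)=\tbinom{n+n'}{n}^{1/2}\,\Psi_{n+n'}(\bp,\bq)\,,\qquad\bp\in\Rl_+^n\,,\ \bq\in\Rl_-^{n'}\,,
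\end{align}
as one sees by inserting $\Psi=e^\eta$, $\eta\in\Hil_1$. Hence $S$ multiplies $\Psi_n(\bp)$, $\bp\in\Rl^n$, by the symmetric function
\begin{align*}
	s(\bp):=\prod_{i,j\,:\,p_i>0>p_j}R(-p_ip_j)\,.
\end{align*}
Adjoining a momentum $k$ creates one new factor $R(-kp_j)$ for each $p_j$ of the opposite sign. By \eqref{eq:R} and \eqref{eq:R0}, this means
\begin{align*}
	\prod_{j=1}^nR_0(k,p_j)=s(\bp)^{\mp1}\,s(k,\bp)^{\pm1}\,,\qquad k\in\Rl_\pm\,.
\end{align*}
Substituting into \eqref{eq:aR} gives $a_R(\xi)=S^{\mp1}a(\xi)S^{\pm1}$ for $\xi\in\Hil_1^\pm$. Now add the adjoint.
\end{proof}

The equivalence theorem follows by combining the two statements.

\begin{theorem}\label{thm:main}
For every $R\in\R$, the unitary $Z:=S_RV^*=V^*S$ implements
\begin{align*}
	(\M_{R,0},U,\Om)\cong(\NN_R,U_+\ot U_-,\Om_+\ot\Om_-)\,.
\end{align*}
\end{theorem}
\begin{proof}
Split $v\in\Rl^2$ into the lightlike vectors $v^\pm:=\frac12(v_0\mp v_1)\cdot(1,\mp1)$. Since $(\partial_vh)^+(p)=-i(v_0|p|-v_1p)\,h^+(p)$, the component of $(\partial_vh)^+$ in $\Hil_1^\pm$ is $(\partial_{v^\pm}h)^+$. Thus
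\begin{align*}
	K_+\cup K_-\subset K\subset K_++K_-\,.
\end{align*}
By Lemma~\ref{lem:span}, and then by Proposition~\ref{prop:fields} together with $S\DD=\DD$,
\begin{align*}
	\M_{R,0}=\A_R(K_+)\vee\A_R(K_-)=S^{-1}\A_1(K_+)S\,\vee\,S\A_1(K_-)S^{-1}\,.
\end{align*}
Conjugating with $Z=V^*S$ and using \eqref{eq:free}, we obtain $Z\M_{R,0}Z^*=\NN_R$. Finally, the multiplication operator $S$ commutes with $U$ and fixes $\Om$, so $Z$ acts on the translations and the vacuum as $V^*$ does.
\end{proof}

\section{Structure of the deformed algebras}\label{sec:structure}

We add a remark on the definition \eqref{eq:M}, and two results which the direct proof makes available.

\subsubsection*{Independence of the choice of test functions}

In the coordinates $u_\pm:=x_1\mp x_0$, the wedge is the quadrant $u_+,u_->0$. For $f\in\Ss_\Rl(W)$, the restriction of $f^+$ to $\Rl_\pm$ is a fixed real multiple of $\widehat{F_\pm}(p):=\int du\,F_\pm(u)e^{-ipu}$, where $F_\pm(u_\pm):=\int du_\mp\,f$. If $\int f=0$, then $F_\pm=g'$ for some $g\in\Ss_\Rl(\Rl_+)$. Conversely, every such $g'$ arises from the directional derivative $f=g'(u_\pm)\chi(u_\mp)$, where $\chi\in\Ss_\Rl(\Rl_+)$ has integral one. Therefore
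\begin{align*}
	K_\pm=\{\widehat{g'}|_{\Rl_\pm}:g\in\Ss_\Rl(\Rl_+)\}\,,
\end{align*}
and $\M_{0,\pm}$ are the usual half-line algebras of the chiral currents. We also see that $f^+\in K_++K_-$ for all $f\in\Ss_\Rl(W)$ with $\int f=0$. By Lemma~\ref{lem:span}, admitting all these functions in \eqref{eq:M} does not enlarge $\M_{R,0}$. By the same lemma, nothing is lost by restricting $h$ to the dense subspace of functions with compact support in $W$.

\subsubsection*{Modular data}

Let $J$ be complex conjugation of wave functions on $\Hil$, and $\Delta^{it}$ the boost with rapidity $-2\pi t$. Tanimoto \cite{Tan12} proved that for $R\in\R$, the triple $(\NN_R,U_+\ot U_-,\Om_+\ot\Om_-)$ is a Borchers triple with modular conjugation $S_R^2V^*JV$ and modular unitaries $V^*\Delta^{it}V$. This is where the analyticity of $R^2$ matters. The corresponding statement for the deformed fields, which is an ingredient of the proof in \cite{LST13}, now becomes a consequence.

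\begin{corollary}\label{cor:modular}
For $R\in\R$, the triple $(\M_{R,0},U,\Om)$ is a Borchers triple with modular data $J,\Delta^{it}$. Up to equivalence, it depends only on $R^2$.
\end{corollary}
\begin{proof}
The Borchers property is invariant under equivalence, and $\NN_R$ depends only on $R^2$. Transported by $Z$, the modular data of $\NN_R$ become $SJS$ and $S^{-1}\Delta^{it}S$. The first equals $J$ because $|s|=1$. The second equals $\Delta^{it}$ because boosts scale positive and negative momenta by reciprocal factors, and so preserve $s$.
\end{proof}

\subsubsection*{Deformations within the light rays}

More general kernels, which are non-trivial also for momenta of equal sign, are introduced in \cite{LST13} but left out of the equivalence theorem. They describe left-left and right-right scattering, as studied in \cite{BT15}. Let $\rho$ be any measurable function of modulus one on $\Rl^2$ with $\rho(k,p)=R_0(k,p)$ for $kp<0$. Using $\rho$ in place of $R_0$ in \eqref{eq:aR} defines operators $a^\rho(\xi)$ on $\Hil$ and $a^\rho_\pm(\xi)$ on $\Hil^\pm$. Let $\M^\rho$ and $\M^\rho_\pm$ be the algebras generated by the associated fields, with $\xi\in K$ and $\xi\in K_\pm$, respectively.

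\begin{proposition}\label{prop:general}
$Z\M^\rho Z^*=(\M^\rho_+\ot1)\vee S_R^2\,(1\ot\M^\rho_-)\,S_R^{-2}$.
\end{proposition}
\begin{proof}
Write $\rho=R_0\,\tau$, so that $\tau(k,p)=1$ for $kp<0$. The substitution made in Proposition~\ref{prop:fields} now yields $a^\rho(\xi)=S^{\mp1}a^\tau(\xi)S^{\pm1}$ for $\xi\in\Hil_1^\pm$. By \eqref{eq:V} and $(n+n'+1)\binom{n+n'}{n}=(n+1)\binom{n+n'+1}{n+1}$, we have $V^*a^\tau(\xi)V=a^\rho_+(\xi)\ot1$ for $\xi\in\Hil_1^+$, and likewise $V^*a^\tau(\xi)V=1\ot a^\rho_-(\xi)$ for $\xi\in\Hil_1^-$. These identities hold on the vectors of finite particle number, a core for the fields, and give the analogue of \eqref{eq:free}. Lemma~\ref{lem:span} and the proof of Theorem~\ref{thm:main} then apply unchanged.
\end{proof}

In summary, the agreement of the two schemes is a property of the massless Fock space and of the splitting of $K$ along the light rays. Analyticity of the deformation function is needed to make the models wedge-local, but plays no part in identifying them.

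\begin{thebibliography}{99}
\footnotesize

\bibitem{Ara63} H.~Araki. A lattice of von Neumann algebras associated with the quantum theory of a free Bose field. {\em J. Math. Phys.} 4 (1963) 1343--1362.

\bibitem{BT15} M.~Bischoff and Y.~Tanimoto. Integrable QFT and Longo-Witten endomorphisms. {\em Ann. Henri Poincar\'e} 16 (2015) 569--608. arXiv:1305.2171.

\bibitem{Bor92} H.-J.~Borchers. The CPT-theorem in two-dimensional theories of local observables. {\em Commun. Math. Phys.} 143 (1992) 315--332.

\bibitem{BLS11} D.~Buchholz, G.~Lechner and S.~J.~Summers. Warped convolutions, Rieffel deformations and the construction of quantum field theories. {\em Commun. Math. Phys.} 304 (2011) 95--123.

\bibitem{GL07} H.~Grosse and G.~Lechner. Wedge-local quantum fields and noncommutative Minkowski space. {\em JHEP} 11 (2007) 012.

\bibitem{Gui72} A.~Guichardet. {\em Symmetric Hilbert Spaces and Related Topics}. Lecture Notes in Mathematics 261, Springer, 1972.

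\bibitem{Lec12} G.~Lechner. Deformations of quantum field theories and integrable models. {\em Commun. Math. Phys.} 312 (2012) 265--302. arXiv:1104.1948.

\bibitem{Lec15} G.~Lechner. Algebraic constructive quantum field theory: Integrable models and deformation techniques. In {\em Advances in Algebraic Quantum Field Theory}, Springer, 2015. arXiv:1503.03822.

\bibitem{LST13} G.~Lechner, J.~Schlemmer and Y.~Tanimoto. On the equivalence of two deformation schemes in quantum field theory. {\em Lett. Math. Phys.} 103 (2013) 421--437. arXiv:1209.2547.

\bibitem{LW11} R.~Longo and E.~Witten. An algebraic construction of boundary quantum field theory. {\em Commun. Math. Phys.} 303 (2011) 213--232.

\bibitem{Pow71} R.~T.~Powers. Self-adjoint algebras of unbounded operators. {\em Commun. Math. Phys.} 21 (1971) 85--124.

\bibitem{RS75} M.~Reed and B.~Simon. {\em Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

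\bibitem{Tan12} Y.~Tanimoto. Construction of wedge-local nets of observables through Longo-Witten endomorphisms. {\em Commun. Math. Phys.} 314 (2012) 443--469. arXiv:1107.2629.

\end{thebibliography}

\end{document}
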